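\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\E}{E^{\gamma}_{\Omega_\e}}
\newcommand{\ub}{\overline{u}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title{A short proof of the minimality of stripes for a nonlocal
isoperimetric problem in thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Mathematics Subject Classification:} 49Q20, 49Q10\\
\noindent{\bf Keywords:} nonlocal isoperimetric problem, stripes, thin domains, slicing

\begin{abstract}
Morini and Sternberg proved that, for suitable sequences of widths $\e\to0$,
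the global minimizers of the sharp interface Ohta--Kawasaki energy on the
rectangle $(0,\e)\times(0,1)$ are exactly the optimal one-dimensional stripes.
We obtain this theorem by comparing an arbitrary competitor directly with its
vertical slices. The only tools are the slicing formula for $BV$ functions and
elementary inequalities. No $\Gamma$-convergence, second variation or
regularity theory is needed, and the conclusion holds for every width below an
explicit threshold. We then extend the argument to thin boxes in any dimension
and to nonzero mass.
\end{abstract}

\section{Introduction}

When perimeter competes with a long-range repulsion, minimizers are expected to
form regular patterns. Finding the best striped pattern is a one-dimensional
calculation, and the difficulty lies in excluding all other competitors. The
aim of this note is to show that in a thin domain this second step is also
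elementary.

For a bounded Lipschitz domain $\Omega$, a number $\gamma>0$ and a mass
$m\in(-1,1)$, call $u$ \emph{admissible} if $u\in BV(\Omega;\{\pm1\})$ and its
average $\fint_\Omega u$ equals $m$. The energy of such a function is
\begin{equation}\label{energy}
E^\gamma_\Omega(u):=\frac12\abs{Du}(\Omega)+\gamma\int_\Omega\abs{\nabla v}^2 .
\end{equation}
The first term is the perimeter of $\{u=1\}$ relative to $\Omega$, and
$v\in H^1(\Omega)$ is the Neumann potential of $u-m$, determined up to a
constant by
\begin{equation}\label{weak}
\int_\Omega\nabla v\cdot\nabla\phi=\int_\Omega(u-m)\,\phi
\qquad\mbox{for all }\phi\in H^1(\Omega).
\end{equation}
This is the sharp interface form of the Ohta--Kawasaki model of diblock
copolymers \cite{OK}. Functions that agree almost everywhere are identified,
and $m=0$ until Section 4.

On an interval the minimizers are periodic, see Ren and Wei \cite{RW} and Frank
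and Lieb \cite{FL}. In higher dimensions, the energy of minimizers is uniformly
distributed on large scales \cite{ACO}, and a single stripe is optimal on the
two-dimensional torus for small $\gamma$ \cite{ST}. Morini and Sternberg
\cite{MS} reached arbitrarily large $\gamma$ by working on
$\Oe:=(0,\e)\times(0,1)$. Their main result, \cite[Theorem 5.4]{MS}, is the
following. If $k$ is a positive integer,
\begin{equation}\label{range}
\frac{12k^2(k-1)^2}{2k-1}<\gamma<\frac{12k^2(k+1)^2}{2k+1},
\end{equation}
and $0<a<\pi\sqrt{k/(2\gamma)}$, then for $\e=a/j$ and all large integers $j$
the minimizers of $\E$ are exactly $\pm u_k$, where
\[
u_k(y):=\operatorname{sign}\cos(k\pi y).
\]
Their proof passes to a one-dimensional $\Gamma$-limit, shows that the second
variation at $u_k$ is positive, and deduces $L^1$ local minimality by adapting
\cite{AFM,JP}, which rely on the regularity theory for quasiminimizers of
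perimeter. Repeated reflection then places the minimizer on a rectangle of
fixed width, which accounts for the restriction to $\e=a/j$.

Recently Reggiani proved that stripes are minimizing on tori and cubes whose
size is compatible with the optimal stripe width, first through comparison
kernels \cite{R1} and then through a calibration \cite{R2}. These results need
no thinness. In our normalization, however, their lower bound for the energy
per unit volume is $\frac32(\gamma/6)^{1/3}$, and $u_k$ attains it only when
$\gamma=6k^3$. For every other $\gamma$ in \eqref{range} the minimality of
$u_k$ depends on the width, see Remark \ref{width}. We know of no earlier proof
for the whole range \eqref{range} other than that of \cite{MS}.

Theorem \ref{main} below gives the conclusion of Morini and Sternberg for
\emph{all} widths smaller than an explicit number. The idea is as follows. Let
$s$ be the measure of the set of heights at which a competitor is not constant
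in the thin variable. The nonlocal energy is quadratic, so it falls short of
the average nonlocal energy of the vertical slices by at most a variance, which
is $O(s^2)$ per unit width. For a competitor of low energy, the perimeter per
unit width exceeds the average number of jumps of the slices by at least a
multiple of $s^2/\e^2$. For small $\e$ this forces $s=0$. The slices need not
have zero mass, but the energy they save in this way is quadratic in their
mass, and so can be included in the same variance.

The separate ingredients are not new. Lemma \ref{oned} is the known solution of
the one-dimensional problem, cf.\ \cite{RW,FL} and \cite[Section 3]{MS}, and we
include a proof. Replacing a mass constraint by a penalty is a standard device,
used for this energy in \cite{AFM}, and the inequality we use for the perimeter
is familiar from Steiner symmetrization. The plan of bounding an energy by
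one-dimensional energies of slices, plus a term that penalizes departure from
stripes, was used for other functionals by Goldman and Runa \cite{GR} and by
Daneri and Runa \cite{DR}. What we add is the observation that a quadratic
penalty and a variance identity suffice to carry out such a plan for
\eqref{energy} in thin domains.

Section 2 treats one-dimensional functions of arbitrary mass, and Section 3
proves the main theorem. Section 4, which is not needed for that proof, deals
with thin boxes and with $m\neq0$.

\section{The one-dimensional problem without a mass constraint}

For $w\in L^1(0,1)$ we set
\[
\mu(w):=\int_0^1w\,dt,\qquad
Tw(y):=\int_0^y\big(w-\mu(w)\big)\,dt
=\int_0^1\big(\chi_{(0,y)}(t)-y\big)\,w(t)\,dt .
\]
Both are linear in $w$ and bounded in absolute value by $\norm{w}_{L^1}$, and
$Tw(0)=Tw(1)=0$. A function $w\in BV((0,1);\{\pm1\})$ is a step function, and
we write $N(w)$ for its number of jumps.

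\begin{lemma}\label{oned}
If $w\in BV((0,1);\{\pm1\})$ has $N\geq1$ jumps and mass $\mu=\mu(w)$, then
\[
\int_0^1(Tw)^2\,dy\geq\frac{(1-\mu^2)^2}{12N^2}.
\]
For each $N\geq1$ and $\mu\in(-1,1)$ exactly two functions give equality. For
$\mu=0$ they are $\pm u_N$.
\end{lemma}

\begin{proof}
Extend $w$ evenly and $W:=Tw$ oddly to the circle $\R/2\mathbb{Z}$, so that $W$
is continuous and $W'=w-\mu$. The jumps cut the circle into $N$ arcs on which
$w=1$, of total length $1+\mu$, and $N$ arcs on which $w=-1$, of total length
$1-\mu$. On such an arc $I$, with midpoint $c$, the function $W$ is affine and
\[
\int_IW^2\,dy=\abs{I}\,W(c)^2+\frac{(w-\mu)^2\abs{I}^3}{12}.
\]
Dropping the first term, summing, and using the convexity of $t^3$ for $t>0$,
we get
\[
2\int_0^1W^2\,dy\geq
\frac{(1-\mu)^2(1+\mu)^3+(1+\mu)^2(1-\mu)^3}{12N^2}
=\frac{2(1-\mu^2)^2}{12N^2}.
\]
Equality forces each arc with $w=\pm1$ to have length $(1\pm\mu)/N$. One arc is
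centered at $0$, so this determines $w$ from its sign near $0$. Conversely, for
these two functions $w-\mu$ has zero integral between consecutive midpoints.
Hence $W$ vanishes at every midpoint, and equality holds.
\end{proof}

Now let
\begin{equation}\label{edef}
e=e(\gamma):=\min_{N=1,2,\ldots}\Big(N+\frac{\gamma}{12N^2}\Big),
\end{equation}
and call an integer \emph{optimal} if it attains this minimum. The expression
being minimized is convex in $N$, and its increment from $N$ to $N+1$ is
$1-\frac{\gamma(2N+1)}{12N^2(N+1)^2}$. Thus \eqref{range} says precisely that
$k$ is the only optimal integer.

We add a penalty for the mass to the nonlocal energy, and obtain the quadratic
form
\[
Q(w):=\gamma\int_0^1(Tw)^2\,dy+2e\,\mu(w)^2 ,
\]
which satisfies
\begin{equation}\label{Qbound}
0\leq Q(w)\leq(\gamma+2e)\norm{w}_{L^1}^2
\qquad\mbox{for all }w\in L^1(0,1).
\end{equation}
If $w\equiv\pm1$, then $Q(w)=2e>e$. If $w$ takes the values $\pm1$ and has
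$N\geq1$ jumps and mass $\mu$, then Lemma \ref{oned} gives
\[
N+Q(w)\geq(1-\mu^2)^2\Big(N+\frac{\gamma}{12N^2}\Big)+2e\mu^2\geq e\,(1+\mu^4).
\]
The left side equals $e$ exactly when $\mu=0$, $N$ is optimal and equality
holds in the lemma. This proves:

\begin{prop}\label{free}
Every $w\in BV((0,1);\{\pm1\})$, whatever its mass, satisfies
\[
N(w)+Q(w)\geq e,
\]
with equality if and only if $w=\pm u_k$ for an optimal $k$.
\end{prop}

\section{Minimality of stripes in thin rectangles}

We need one textbook fact, the slicing formula \cite[Section 3.11]{AFP}. Let
$u$ be a $BV$ function on an open box and let $z$ be one of the coordinates.
Then the restriction of $u$ to almost every segment parallel to the $z$-axis is
$BV$, and the measure $\abs{D_zu}$ is the integral, over the remaining
coordinates, of the total variation measures of these restrictions. In
particular, if $u$ takes the values $\pm1$, the total mass of
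$\frac12\abs{D_zu}$ is the integral of the number of jumps.

\begin{thm}\label{main}
Let $m=0$ and $\gamma>0$, let $e$ be given by \eqref{edef}, and suppose that
\begin{equation}\label{thin}
0<\e<\frac{1}{\sqrt{2e(\gamma+2e)}}.
\end{equation}
Then $\E(u)\geq\e e$ for every admissible $u$, with equality if and only if
$u(x,y)=\pm u_k(y)$ for an optimal $k$. In particular, if $\gamma$ satisfies
\eqref{range}, then $\pm u_k$ minimize $\E$ and there are no other minimizers.
\end{thm}

For any $a>0$ the widths $a/j$ eventually satisfy \eqref{thin}, so this
contains \cite[Theorem 5.4]{MS}.

\begin{proof}
Let $u$ be admissible. Denote its vertical slices by $w_x:=u(x,\cdot)$ and
their average by $\ub:=\fint_0^\e w_x\,dx$, so that $\mu(\ub)=0$. The set
$S:=\{y:\abs{\ub(y)}<1\}$ consists of the heights at which $u(\cdot,y)$ is not
constant. Put
\[
p:=\frac{1}{2\e}\abs{Du}(\Oe),\qquad
n:=\fint_0^\e N(w_x)\,dx,\qquad s:=\abs{S}.
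\]

\noindent{\bf Step 1: the perimeter.}
By slicing, $\abs{D_yu}(\Oe)=2\e n$ and $\abs{D_xu}(\Oe)\geq2s$. Write
$Du=\nu\abs{Du}$ with $\abs{\nu}=1$. The vector
\[
\big(\abs{D_xu}(\Oe),\abs{D_yu}(\Oe)\big)
=\int_{\Oe}\big(\abs{\nu_1},\abs{\nu_2}\big)\,d\abs{Du}
\]
has length at most $\abs{Du}(\Oe)=2\e p$. Therefore
\begin{equation}\label{per}
n^2+\frac{s^2}{\e^2}\leq p^2 .
\end{equation}

\noindent{\bf Step 2: the nonlocal term.}
Let $V:=T\ub$ and use $\phi(y):=-\int_0^yV\,dt$ in \eqref{weak}. Since $V'=\ub$
and $V(0)=V(1)=0$,
\[
\int_{\Oe}\nabla v\cdot\nabla\phi=\e\int_0^1V'\phi\,dy
=\e\int_0^1V^2\,dy=\int_{\Oe}\abs{\nabla\phi}^2 .
\]
By the Cauchy--Schwarz inequality,
$\int_{\Oe}\abs{\nabla v}^2\geq\e\int_0^1V^2\,dy$, that is,
\begin{equation}\label{avg}
\frac1\e\E(u)\geq p+Q(\ub).
\end{equation}
If $u$ depends on $y$ alone, then $v=\phi$ solves \eqref{weak} and \eqref{avg}
is an equality. In particular $\E(\pm u_k)=\e e$ for optimal $k$.

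As $Q$ is a quadratic form and $w_x-\ub$ has zero average in $x$, expanding
the square gives
\begin{equation}\label{var}
Q(\ub)=\fint_0^\e Q(w_x)\,dx-\fint_0^\e Q(w_x-\ub)\,dx .
\end{equation}
Now $u-\ub$ vanishes at heights outside $S$, and
$\fint_0^\e(u-\ub)^2\,dx=1-\ub^2\leq1$. So by the Cauchy--Schwarz inequality
on $S$,
\begin{equation}\label{osc}
\fint_0^\e\norm{w_x-\ub}_{L^1}^2\,dx
\leq s\int_S\fint_0^\e(u-\ub)^2\,dx\,dy\leq s^2 .
\end{equation}
In view of \eqref{Qbound}, the last average in \eqref{var} is at most
$(\gamma+2e)s^2$.

\medskip
\noindent{\bf Step 3: comparison.}
Suppose that $\E(u)\leq\e e$. Then $n\leq p\leq e$, and \eqref{per} gives
$s^2/\e^2\leq(p+n)(p-n)\leq2e(p-n)$. Inserting the resulting lower bound for
$p$ into \eqref{avg} and using \eqref{var}, we find
\[
e\geq\frac1\e\E(u)\geq
\fint_0^\e\big(N(w_x)+Q(w_x)\big)\,dx
+\Big(\frac{1}{2e\e^2}-(\gamma+2e)\Big)s^2 .
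\]
The average on the right is at least $e$ by Proposition \ref{free}, and the
coefficient of $s^2$ is positive by \eqref{thin}. Hence $s=0$, which means that
$u=\ub$, and $N(\ub)+Q(\ub)=e$. By Proposition \ref{free} again, $u=\pm u_k$
with $k$ optimal.
\end{proof}

\begin{rmrk}\label{width}
Some condition on the width is necessary unless $(\gamma/6)^{1/3}$ is an
integer. Indeed, for $\e=(6/\gamma)^{1/3}$ the function
$u=\operatorname{sign}(x-\e/2)$ has energy $1+\gamma\e^3/12=3/2$, so that
\[
\frac1\e\E(u)=\frac32\Big(\frac\gamma6\Big)^{1/3}
=\min_{t>0}\Big(t+\frac{\gamma}{12t^2}\Big)<e .
\]
For large $\gamma$ the bound \eqref{thin} is of order $\gamma^{-2/3}$, and we
do not claim that it is sharp.
\end{rmrk}

\section{Extensions to higher dimensions and nonzero mass}

Finally, let $\Oe^\ell:=(0,\e)^\ell\times(0,1)$ with $\ell\geq1$, and let
$m\in(-1,1)$. For $m=0$ the following result contains \cite[Theorem 6.1]{MS}.

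\begin{thm}\label{boxes}
Suppose that \eqref{range} holds with $\gamma(1-m^2)^2$ in place of $\gamma$.
Then for all sufficiently small $\e$ the energy $E^\gamma_{\Oe^\ell}$ has
exactly two minimizers of mass $m$. They are the two functions of $y$ that give
equality in Lemma \ref{oned} with $N=k$ and $\mu=m$. When $m=0$ it suffices
that $1/\e>e+\ell(\gamma+2e)$.
\end{thm}

\begin{proof}
{\bf Step 1: one dimension.}
Let $F_N(\mu):=N+\gamma(1-\mu^2)^2/(12N^2)$, $e_m:=F_k(m)$ and
$\lambda:=F_k'(m)$. Let $Q_A$ denote the form $Q$ with the coefficient $2e$
replaced by $A>0$. We claim that for $A$ large enough,
\begin{equation}\label{deficit}
R(w):=N(w)+Q_A(w-m)-e_m-\lambda\big(\mu(w)-m\big)\geq0
\end{equation}
for all $w\in BV((0,1);\{\pm1\})$.

By assumption $F_N(m)>F_k(m)$ for $N\neq k$. Since also $F_N\geq N$, there is
$\delta\in(0,1-\abs{m})$ such that $F_N\geq F_k$ on $(m-\delta,m+\delta)$ for
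all $N\geq1$. Write $t:=\mu(w)-m$ and note that $T(w-m)=Tw$. If
$\abs{t}<\delta$, then $w$ is not constant, and Lemma \ref{oned} gives
$R(w)\geq F_k(m+t)-e_m-\lambda t+At^2$. This is nonnegative once
$2A\geq\max_{[-1,1]}\abs{F_k''}$. If $\abs{t}\geq\delta$, then
$R(w)\geq At^2-e_m-\lambda t$, which is nonnegative once
$A\geq e_m/\delta^2+\abs{\lambda}/\delta$. This proves the claim. For $m=0$ we
have $\lambda=0$, and Proposition \ref{free} allows us to take $A=2e$. In all
cases the definition of $R$ yields
\begin{equation}\label{NR}
N(w)\leq R(w)+M,\qquad M:=e_m+2\abs{\lambda}.
\end{equation}

\noindent{\bf Step 2: the perimeter.}
Let $u$ be admissible. Define $w_x$ and $\ub$ as before, now with
$x\in(0,\e)^\ell$, and let $p:=\frac12\e^{-\ell}\abs{Du}(\Oe^\ell)$. Fix
$i\in\{1,\ldots,\ell\}$ and let $x'$ collect the thin variables other than
$x_i$. Denote by $n_i(x')$ and $r_i(x')$ the averages of $N(w_x)$ and $R(w_x)$
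over $x_i$. Let $s_i(x')\in[0,1]$ be the measure of the set of heights at which
$u$ is not constant in $x_i$, and put $\sigma_i:=\fint s_i^2\,dx'$.

For nonnegative Borel functions $\alpha(x'),\beta(x')$ with
$\alpha^2+\beta^2=1$, we have
$\abs{Du}\geq\alpha\abs{D_yu}+\beta\abs{D_{x_i}u}$ as measures. Slicing gives
$p\geq\fint(\alpha n_i+\beta s_i/\e)\,dx'$, and the best choice of
$\alpha,\beta$ yields
\[
p\geq\fint\sqrt{n_i^2+s_i^2/\e^2}\,dx' .
\]
The function $n\mapsto\sqrt{n^2+s_i^2/\e^2}-n$ is nonincreasing, while
$r_i\geq0$ and $n_i\leq M+r_i$ by \eqref{deficit} and \eqref{NR}. Hence
\[
\sqrt{n_i^2+s_i^2/\e^2}-n_i+r_i
\geq\sqrt{M^2+s_i^2/\e^2}-M\geq\Big(\frac1\e-M\Big)s_i^2 ,
\]
where the last step uses concavity with respect to $s_i^2\in[0,1]$. We average
over $x'$. The term $\lambda(\mu(w_x)-m)$ in $R(w_x)$ has average zero over
the cube, so we obtain
\begin{equation}\label{per2}
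p+\fint Q_A(w_x-m)\,dx\geq e_m+\Big(\frac1\e-M\Big)\sigma_i
\qquad\mbox{for each }i.
\end{equation}

\noindent{\bf Step 3: the nonlocal term.}
The proofs of \eqref{avg} and \eqref{var}, now with $V'=\ub-m$, show that
\begin{equation}\label{avg2}
\e^{-\ell}E^\gamma_{\Oe^\ell}(u)\geq
p+\fint Q_A(w_x-m)\,dx-\fint Q_A(w_x-\ub)\,dx,
\end{equation}
with equality if $u$ depends on $y$ alone. Let $\Pi_i$ denote averaging in
$x_i$. These operators are commuting orthogonal projections for the seminorm
given by $[f]^2:=\fint Q_A(f(x,\cdot))\,dx$. The sum
$u-\ub=\sum_i\Pi_1\cdots\Pi_{i-1}(u-\Pi_iu)$ therefore has mutually orthogonal
terms, and
\begin{equation}\label{ES}
[u-\ub]^2\leq\sum_{i=1}^\ell[u-\Pi_iu]^2
\leq(\gamma+A)\sum_{i=1}^\ell\sigma_i .
\end{equation}
The first inequality is that of Efron and Stein \cite{ES}. The second follows
from $Q_A(w)\leq(\gamma+A)\norm{w}_{L^1}^2$ and from \eqref{osc}, applied in
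the variables $(x_i,y)$ for each fixed $x'$.

Combining \eqref{avg2} and \eqref{ES} with \eqref{per2} for the largest
$\sigma_i$, we arrive at
\[
\e^{-\ell}E^\gamma_{\Oe^\ell}(u)\geq
e_m+\Big(\frac1\e-M-\ell(\gamma+A)\Big)\max_i\sigma_i .
\]
Suppose that $1/\e>M+\ell(\gamma+A)$. If the energy of $u$ is at most
$\e^\ell e_m$, then every $\sigma_i$ vanishes, so $u=\Pi_iu$ for all $i$ and
$u=\ub$. For an admissible function of $y$ alone the energy equals
$\e^\ell\big(N(\ub)+\gamma\int_0^1(T\ub)^2\,dy\big)$. By Lemma \ref{oned} this
is at least $\e^\ell e_m$, with equality exactly for the two functions in the
statement.
\end{proof}

\begin{rmrk}
The paper \cite{MS} also proves that stable stripes are $L^1$ local minimizers,
and it has a result on thin domains that collapse onto a domain of dimension at
least two. These statements are neither used nor reproved here.
\end{rmrk}

\end{document}
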